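\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\Ba}{\mathsf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Path-by-path uniqueness for stochastic transport]{Path-by-Path Uniqueness for Stochastic Transport Equations with Supercritical Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
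We consider the transport equation on $\T^d$ with Brownian transport noise and a deterministic, divergence-free drift $u\in L^q_tW^{\theta,q}_x$, $\theta\in[0,1]$. We prove that, for almost every Brownian path, weak solutions in $L^p_{t,x}$ are unique if
\[
\frac{2}{(1+\theta)q}+\frac{d-1}{dp}<1,\qquad (1+\theta)q>p'.
\]
Solutions may change sign and need not be adapted. In particular, bounded solutions are unique for drifts in $L^q_{t,x}$, $q>2$, in every dimension. For divergence-free drifts, path-by-path regularisation by noise therefore extends far beyond the Ladyzhenskaya--Prodi--Serrin class. A counterexample with deterministic drift shows that the threshold is optimal for $\theta=1$, $q<\frac{d+1}2$. We also determine the threshold for the transport-diffusion equation when $2<(1+\theta)q<d$. It is different: $\frac{d-1}{dp}$ must be replaced by $\frac1p$. Thus the stochastic equation can be well posed in a class in which the equation for its mean is not.
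\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic transport equation
\begin{equation}\label{STE}
d\rho+\divv(\rho u)\,dt+\nabla\rho\circ dB(t)=0,\qquad \rho|_{t=0}=\rho_0,
\end{equation}
on $[0,1]\times\T^d$, $d\ge2$. The drift $u$ is deterministic and divergence free, and $B$ is a standard Brownian motion in $\R^d$. We ask how integrable the density $\rho$ has to be for solutions to be unique, when $u$ is too singular to be treated as a perturbation of the noise.

\subsection{Literature overview: deterministic case}
Let $B=0$, $u\in L^1_tW^{1,q}_x$ and $\rho\in L^\infty_tL^p_x$. DiPerna and Lions \cite{DPL} proved uniqueness for $\frac1p+\frac1q\le1$. Convex integration gives counterexamples for $\frac1p+\frac1q>1+\frac1d$ \cite{MSz,MSa}. For nonnegative densities, Bru\`e, Colombo and De Lellis \cite{BCDL} proved uniqueness when
\begin{equation}\label{det}
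\frac1q+\frac{d-1}{dp}<1,
\end{equation}
and Bru\`e, Colombo and Kumar \cite{BCK} showed that it fails under the opposite strict inequality. The proof in \cite{BCDL} represents the solution by trajectories, which requires a sign. Signed densities outside the DiPerna--Lions range were studied by Caravenna and Crippa \cite{CC}. The gap between the signed and the nonnegative theory was closed only very recently, by R.~Colombo and Sorella \cite{CS} and by Huysmans \cite{Huy}. These uniqueness results concern fields with a full derivative.

\subsection{Literature overview: stochastic case}
Noise can take the place of this derivative, as Flandoli, Gubinelli and Priola \cite{FGP} showed for H\"older drifts. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} treated the Ladyzhenskaya--Prodi--Serrin (LPS) class $u\in L^r_tL^q_x$, $\frac2r+\frac dq\le1$, with an additional assumption at the endpoint $q=d$. Their uniqueness holds \emph{path by path}, in the spirit of Davie \cite{Davie}: one fixes a typical Brownian path and compares all solutions of the resulting deterministic equation. They suggested that no general result holds outside the LPS class.

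Modena and Schenke \cite{MSch} examined this conjecture for divergence-free $u\in L^\infty_tW^{\theta,q}_x$ and signed $\rho\in L^\infty_tL^p_x$. Here the LPS condition fails when $(1+\theta)q<d$. In that regime they proved local-in-time nonuniqueness for $\frac1p+\frac1q>1+\frac\theta d$. They left the other exponents open, and expected nonuniqueness there too. For related counterexamples at the level of the SDE, see \cite{LR,HR}.

Some uniqueness is available outside the LPS class if one restricts the way in which solutions depend on $\omega$. The Wiener chaos method of Maurelli \cite{Mau}, and the related argument of \cite{FNO} for square integrable drifts, reduce uniqueness among solutions adapted to the filtration of $B$ to uniqueness for a transport-diffusion equation. This reduction does not give path-by-path uniqueness. We will also see that it cannot reach the optimal exponents, because the parabolic equation loses uniqueness first.

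\subsection{Main results and methods}
For a function $f$ of $(t,x)$ we write $\tilde f(t,x):=f(t,x+B(t))$.

\begin{definition}\label{def_sol}
Fix $\omega\in\Omega$ and $\tau\in(0,1]$. A \textbf{weak solution of class $L^p$ along $B(\omega)$} on $[0,\tau)$ is a function $\rho\in L^p((0,\tau)\times\T^d)$ such that $\rho u$ is integrable and
\begin{equation}\label{weak}
\int_0^\tau\!\!\int_{\T^d}\tilde\rho\,(\partial_t\varphi+\tilde u\cdot\nabla\varphi)\,dx\,dt=-\int_{\T^d}\rho_0\,\varphi(0)\,dx
\qquad\text{for all }\varphi\in C_c^\infty([0,\tau)\times\T^d).
\end{equation}
An \textbf{adapted solution} is a progressively measurable random field which is almost surely a weak solution along $B(\omega)$ on $[0,1)$.
\end{definition}

Solutions in the It\^o sense, including the local ones of \cite{MSch}, satisfy \eqref{weak} almost surely; see Section \ref{ss_weak}. For $\kappa\in(1,\infty)$ we consider the class of deterministic drifts
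\[
\U_\kappa:=\big\{u=v+w\ :\ \divv u=0,\quad v\in L^\kappa_tW^{1,\kappa}_x,\quad w\in L^{2\kappa}_{t,x}\big\}.
\]

\begin{theorem}[Path-by-path uniqueness]\label{thm_main}
Let $d\ge2$, let $p,\kappa\in(1,\infty)$ satisfy
\begin{equation}\label{cond}
\frac1\kappa+\frac{d-1}{dp}<1,\qquad 2\kappa>p',
\end{equation}
and let $u\in\U_\kappa$. There is an event $\Omega_0$ of probability one such that, for every $\omega\in\Omega_0$, $\rho_0\in L^p(\T^d)$ and $\tau\in(0,1]$, equation \eqref{STE} has exactly one weak solution of class $L^p$ along $B(\omega)$ on $[0,\tau)$. For each $\rho_0$ these form an adapted solution, and $\|\rho(t)\|_{L^p}\le\|\rho_0\|_{L^p}$.
\end{theorem}

The second inequality in \eqref{cond} follows from the first when $2\kappa\le d+1$. By interpolation, the theorem covers all the spaces considered in \cite{MSch}.

\begin{corollary}\label{cor}
Let $\theta\in[0,1]$ and $p,q\in(1,\infty)$. The conclusion of Theorem \ref{thm_main} holds for every divergence-free $u\in L^q_tW^{\theta,q}_x$ if
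\begin{equation}\label{cond_theta}
\frac2{(1+\theta)q}+\frac{d-1}{dp}<1,\qquad(1+\theta)q>p'.
\end{equation}
In the supercritical regime $(1+\theta)q<d$, the second condition is automatic.
\end{corollary}

So whenever $2<(1+\theta)q<d$, an open part of the range left undecided in \cite{MSch} is a range of uniqueness. For $\theta=1$ the first condition is \eqref{det} and the noise plays no role; in view of \cite{CS,Huy} we claim no novelty for that case. The content of the theorem is that, along a Brownian path, $|w|^2$ can be used in place of $|\nabla v|$. The next result shows that the first condition in \eqref{cond} cannot be relaxed.

\begin{theorem}[Optimality]\label{thm_sharp}
Let $d\ge2$, $1<\kappa<\frac{d+1}2$ and $p\in[1,\infty)$ with $\frac1\kappa+\frac{d-1}{dp}>1$, and let $\mathfrak p<1$. There is a deterministic, divergence-free $u\in L^\kappa_tW^{1,\kappa}_x$ for which \eqref{STE} has an adapted solution of class $L^p$ with $\rho_0=0$ that is nonzero with probability at least $\mathfrak p$.
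\end{theorem}

This solution exists on the whole time interval. Its construction combines the temporal intermittency of Cheskidov and Luo \cite{CL} with the idea of \cite{MSch} of placing all randomness in the density. Without noise, these exponents were reached by Wu \cite{Wu}. We do not decide the case of equality in \eqref{cond}. Nor do we prove optimality of \eqref{cond_theta} for each $\theta<1$ separately, or among densities that are bounded in time.

Theorem \ref{thm_main} is proved by duality. We approximate $u$ up to an error $o(r)$ by a smooth field, and look for test functions that are transported by this field and have gradient of size $1/r$. No Sobolev bound on the flow is available for supercritical drifts. We replace it by two observations.

First, the energy method of \cite{BFGM} for the moments of the gradient needs no LPS condition if every trajectory is damped exponentially by the integral of $|\nabla v|+|w|^2$ along it (Lemma \ref{lem_moment}). Hence the gradient of the flow has moments of all orders on the set $G$ of points where this integral is below a fixed threshold. This is a stochastic counterpart of the Lusin--Lipschitz estimate of \cite{CDL}.

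Second, the same bound controls the gradient of that integral, scale by scale. We deduce that $G$ contains most $(d-1)$-dimensional slices of most cubes of side $r$. Any test function can then be approximated by one which varies only across such slices, so that its gradient vanishes outside $G$. The dimension of the slices produces the factor $\frac{d-1}d$. Gaining a dimension by selecting good surfaces is a familiar device in elliptic and parabolic regularity theory; see \cite{BS,AD}.

\subsection{Comparison with transport-diffusion}
Formally, the mean of a solution of \eqref{STE} solves
\begin{equation}\label{AD}
\partial_t\rho+\divv(\rho u)=\tfrac12\Delta\rho .
\end{equation}
In \cite{MSch}, noise and diffusion lead to the same restrictions on the exponents. The actual thresholds differ.

\begin{theorem}[The threshold for transport-diffusion]\label{thm_diff}
Let $p,\kappa\in(1,\infty)$.
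\begin{enumerate}[label=(\roman*)]
\item If $\frac1\kappa+\frac1p<1$ and $u\in\U_\kappa$, then distributional solutions $\rho\in L^p_{t,x}$ of the Cauchy problem for \eqref{AD} are unique.
\item If $d\ge3$, $2\kappa<d$ and $\frac1\kappa+\frac1p>1$, there is a time-independent, divergence-free $u\in W^{1,\kappa}\cap L^{2\kappa}$ for which \eqref{AD} has a nonzero solution $\rho\in L^\infty_tL^p_x$, with $\rho u\in L^\infty_tL^1_x$ and zero initial datum.
\end{enumerate}
\end{theorem}

The field in (ii) lies in $W^{\theta,q}$ whenever $\theta\in[0,1]$ and $(1+\theta)q=2\kappa$, so this threshold is sharp for every $\theta$. For $\theta=0$ it lies in the gap between the uniqueness condition $\frac1p+\frac1q\le\frac12$ of Bonicatto, Ciampa and Crippa \cite{BCC} and the examples of \cite{MSa}; see \cite{MoSo} for drifts below $L^2$. For $\theta=1$ it shows that the DiPerna--Lions condition, which is not optimal for pure transport, becomes optimal with diffusion when $q<d/2$. For $2<2\kappa<d$, uniqueness in $L^p_{t,x}$ for all drifts in $\U_\kappa$ is summarised as follows.
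\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
&stochastic transport&transport-diffusion\\\hline
$p>\kappa'$&holds&holds\\\hline
$\frac{d-1}d\kappa'<p<\kappa'$&holds&fails\\\hline
$p<\frac{d-1}d\kappa'$&fails&fails
\end{tabular}
\end{center}
The example in (ii) is in the spirit of Serrin's pathological solutions \cite{Serrin}, with the singularity spread over a Cantor set.

\medskip
\textit{Organisation of the paper:} Section \ref{s_prel} fixes notation. Section \ref{s_main} states the main Proposition, which provides the test functions, and derives Theorem \ref{thm_main} from it. The approximating fields are built in Section \ref{s_approx}, their flows are estimated in Section \ref{s_flow}, and the Proposition is proved in Section \ref{s_proof}. Sections \ref{s_sharp} and \ref{s_diff} prove Theorems \ref{thm_sharp} and \ref{thm_diff}.

\section{Preliminaries}\label{s_prel}

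\subsection{Function spaces}
We write $\|\cdot\|_r$ for the $L^r$ norm in $(t,x)$, or in $x$ for functions of $x$ alone, and $r'$ for the conjugate exponent. As in \cite{MSch}, $W^{\theta,q}$ is the Bessel potential space. If $2\kappa=(1+\theta)q>2$, then $\frac1q=\frac{1-\theta}{2\kappa}+\frac\theta\kappa$, and complex interpolation \cite[Theorems 5.1.2 and 6.4.5]{BL} gives
\begin{equation}\label{interp}
L^{2\kappa}_{t,x}\cap L^\kappa_tW^{1,\kappa}_x\ \subset\ L^q_tW^{\theta,q}_x\ \subset\ L^{2\kappa}_{t,x}+L^\kappa_tW^{1,\kappa}_x .
\end{equation}
Hence Corollary \ref{cor} is a special case of Theorem \ref{thm_main}.

The Leray projection $\mathcal P$ is bounded on $L^r(\T^d)$ for $1<r<\infty$ and commutes with derivatives. For $u=v+w\in\U_\kappa$ we therefore always assume $\divv v=\divv w=0$. For $N\in\N$ we set
\[
v_N(t):=v(t)\,\one_{\{\|v(t)\|_{W^{1,\kappa}}\le N\}} .
\]

\subsection{Weak solutions}\label{ss_weak}
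For the Fourier coefficients, the It\^o form of \eqref{STE} is
\[
d\hat\rho_k=-2\pi i\,k\cdot\widehat{(\rho u)}_k\,dt-2\pi i\,\hat\rho_k\,k\cdot dB-2\pi^2|k|^2\hat\rho_k\,dt .
\]
By the product rule this is equivalent to
\[
d\big(e^{2\pi ik\cdot B}\hat\rho_k\big)=-2\pi i\,e^{2\pi ik\cdot B}\,k\cdot\widehat{(\rho u)}_k\,dt,
\]
which is \eqref{weak} in Fourier variables. The computation also holds up to a stopping time.

Suppose that \eqref{weak} holds with $\rho_0=0$. Mollification and dominated convergence extend it to Lipschitz test functions. Using a piecewise linear cutoff in time, we find that at every Lebesgue point $T\in(0,\tau)$ of $t\mapsto\tilde\rho(t)\in L^1(\T^d)$,
\begin{equation}\label{weakT}
\int_{\T^d}\tilde\rho(T)\varphi(T)\,dx=\int_0^T\!\!\int_{\T^d}\tilde\rho\,(\partial_t\varphi+\tilde u\cdot\nabla\varphi)\,dx\,dt
\quad\text{for all Lipschitz }\varphi .
\end{equation}

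\subsection{Littlewood--Paley operators}
Let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$, where $\chi$ is smooth and radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put
\[
\Delta_k:=S_k-S_{k-1},\qquad\Pi_k:=\mathcal P(S_{k+1}-S_{k-2}).
\]
Then $\Pi_k\Delta_k=\Delta_k$ on divergence-free fields. Let $\varpi_k$ be the periodisation of $2^{kd}(1+|2^kx|^2)^{-d}$, $k\ge0$. It satisfies
\[
\|\varpi_k\|_1\le C,\qquad \varpi_k\le C2^{kd},\qquad|\nabla\varpi_k|\le d\,2^k\varpi_k .
\]
The kernels of $S_k$, $\Pi_k$ and $2^{-k}\nabla\Pi_k$ are periodised dilates of fixed Schwartz functions, so they are bounded by $C\varpi_k$.

\subsection{Discs}
Let $D_j(x,\varrho)$ be the closed $(d-1)$-dimensional disc with centre $x$ and radius $\varrho$ that is orthogonal to $e_j$, and let
\[
M_jH(x):=\sup_{0<\varrho\le1/4}\fint_{D_j(x,\varrho)}|H| .
\]
The maximal inequality in each hyperplane and Fubini's theorem give
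\begin{equation}\label{weak11}
|\{M_jH>\lambda\}|\le C\lambda^{-1}\|H\|_1 .
\end{equation}

\begin{lemma}\label{lem_morrey}
Let $D$ be such a disc, of radius $\varrho$. Let $F\ge0$ be $C^1$, $m>d-1$ and $\delta\in(0,1]$. Then
\[
\sup_DF\le\delta^{1-d}\fint_DF+C_{d,m}\,\varrho\,\delta^{1-\frac{d-1}m}\Big(\fint_D|\nabla F|^m\Big)^{1/m}.
\]
\end{lemma}
\begin{proof}
Each point of $D$ lies in a disc $D'\subset D$ of radius $\delta\varrho$. Apply Morrey's inequality on $D'$, and bound the integrals over $D'$ by those over $D$.
\end{proof}

\section{The main Proposition and the proof of the main Theorem}\label{s_main}

\begin{proposition}\label{prop_main}
Under the assumptions of Theorem \ref{thm_main}, almost every $(T,\omega)\in(0,1)\times\Omega$ has the following property. Let $\psi\in C(\T^d)$ with $|\psi|\le1$, and let $\delta>0$. There is $L<\infty$ such that, for infinitely many $N$, one can find a smooth vector field $b$ and a function $\phi\colon[0,T]\times\T^d\to[-1,1]$, with $\tilde\phi$ Lipschitz, satisfying
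\begin{align}
\partial_t\tilde\phi+\tilde b\cdot\nabla\tilde\phi&=0\quad\text{a.e.},\label{P1}\\
|\{|\phi(T)-\psi|>\delta\}|&\le\delta,\label{P2}\\
\|(v_N+w-b)\cdot\nabla\phi\|_{p'}&\le\delta,\label{P3}\\
\|\nabla\phi\|_\infty&\le L.\label{P4}
\end{align}
\end{proposition}

The Proposition makes no reference to a solution. This is why neither a sign nor adaptedness is needed.

\begin{proof}[Proof of Theorem \ref{thm_main} assuming Proposition \ref{prop_main}]
\textit{Uniqueness.} By Fubini's theorem there is an event $\Omega_0$ of probability one on which the property holds for almost every $T$. Fix $\omega\in\Omega_0$ and a weak solution $\rho$ on $[0,\tau)$ with $\rho_0=0$. Take $T<\tau$ for which both the property and \eqref{weakT} hold. Testing with $\tilde\phi$ and undoing the translation, we get
\[
\Big|\int_{\T^d}\rho(T)\phi(T)\Big|=\Big|\int_0^T\!\!\int_{\T^d}\rho\,(u-b)\cdot\nabla\phi\Big|\le\delta\|\rho\|_p+L\|\rho(v-v_N)\|_1 .
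\]
Since $2\kappa>p'$, the product $\rho w$ is integrable, and hence so is $\rho v$. The last term is therefore at most $\delta$ for large $N$. By \eqref{P2},
\[
\Big|\int_{\T^d}\rho(T)\psi\Big|\le\delta\big(1+\|\rho\|_p+\|\rho(T)\|_1\big)+2\sup_{|E|\le\delta}\int_E|\rho(T)| .
\]
Letting $\delta\to0$ gives $\rho(T)=0$. This holds for almost every $T<\tau$, and uniqueness follows by linearity.

\textit{Existence.} Condition \eqref{cond} implies $\frac1\kappa-\frac1d<\frac1{p'}$, so $u\in L^1_tL^{p'}_x$. Choose smooth, deterministic, divergence-free $u_i\to u$ in this space. The corresponding solutions $\rho_i$ are given by volume-preserving flows. They are adapted and satisfy $\|\rho_i(t)\|_p=\|\rho_0\|_p$. For fixed $\omega$, the maps $t\mapsto\tilde\rho_i(t)$ are equicontinuous for the weak topology of $L^p$, and every limit point satisfies \eqref{weak}. By uniqueness, on $\Omega_0$ the whole sequence converges weakly at each time. The limit is adapted and weakly continuous, so it has a progressively measurable version.
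\end{proof}

\section{Definition of the approximating fields}\label{s_approx}

\begin{definition}
A \textbf{layered field} is a smooth divergence-free field $b=\bar v+\bar w$, with $\bar v,\bar w$ smooth, together with smooth functions $g_k,h_k\ge0$, $k\ge0$, only finitely many of them nonzero, such that
\begin{equation}\label{layer}
|\nabla\bar v|\le\sum_kg_k,\qquad|\bar w|^2\le\sum_kh_k,\qquad|\nabla g_k|\le d\,2^kg_k,\qquad h_k\le4^{k+1}.
\end{equation}
We write $f_k:=g_k+h_k$ and $f:=\sum_kf_k$.
\end{definition}

We will see that the integral of $f_k$ along the flow varies on the length scale $2^{-k}$. For $g_k$ this comes from the gradient bound, and for $h_k$ it comes from the noise.

We now fix exponents $s,\beta,a$ such that
\begin{equation}\label{par}
p'<s,\qquad\kappa\le s<2\kappa,\qquad\beta\Big(1-\frac\kappa s\Big)<1,\qquad d-1<a<\beta(\kappa-1).
\end{equation}
If $p'<\kappa$, take $s=\kappa$; then $a$ can be as large as we like. If $p'\ge\kappa$, note that the first condition in \eqref{cond} is equivalent to $(d-1)(1-\kappa/p')<\kappa-1$. We may thus take $s$ slightly above $p'$ and $\beta$ slightly above $\frac{d-1}{\kappa-1}$. In both cases,
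\begin{equation}\label{par2}
a\Big(1-\frac\kappa s\Big)<\kappa-1 .
\end{equation}

\begin{lemma}\label{lem_approx}
There is a sequence $\e_n\to0$ such that, for all $n,N\in\N$, there is a deterministic layered field on $[0,1]\times\T^d$ with
\begin{align}
\|v_N+w-b\|_s&\le\e_n2^{-n},\label{A1}\\
\sum_k\mu_k^a\,\|f_k\|_1&\le C,\qquad\text{where }\mu_k:=\max\{1,2^{k-n}\},\label{A2}\\
\|f\|_{\kappa_0}&\le C_{\kappa_0}\qquad\text{for }1\le\kappa_0<\kappa.\label{A3}
\end{align}
The constants do not depend on $n$ or $N$, and $\bar w$ does not depend on $N$.
\end{lemma}

\begin{proof}
\textit{The Lebesgue part.} Let $\lambda:=2^{ns/(2\kappa-s)}$. Then
\[
\|w\one_{\{|w|>\lambda\}}\|_s^s\le\lambda^{s-2\kappa}\iint_{\{|w|>\lambda\}}|w|^{2\kappa}=o(2^{-ns}).
\]
Let $\bar w$ be a space-time mollification of $\mathcal P(w\one_{\{|w|\le\lambda\}})$, so fine that $\|w-\bar w\|_s=o(2^{-n})$. We have $\|\bar w\|_{2\kappa}\le C$ and
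\[
\iint|\bar w|^{a+2}\le C\lambda^{(a+2-2\kappa)_+}\le C2^{na},
\]
because \eqref{par2} is equivalent to $s(a+2-2\kappa)<a(2\kappa-s)$. Take a smooth partition of unity $(\chi_k)$ on $[0,\infty)$, with $\chi_0$ supported in $[0,4]$ and $\chi_k$ in $[4^{k-1},4^{k+1}]$ for $k\ge1$. The functions $h_k:=|\bar w|^2\chi_k(|\bar w|^2)$ satisfy \eqref{layer}, and
\[
\sum_k\mu_k^a\|h_k\|_1\le C\iint|\bar w|^2\big(1+2^{-n}|\bar w|\big)^a\le C .
\]

\textit{The Sobolev part.} The numbers $\eta_k:=2^k\|\Delta_kv\|_\kappa$ are bounded by $C\|\nabla v\|_\kappa$ and tend to zero. For $k>n$ we keep only the large values of $\Delta_kv_N$:
\[
z_k:=\Delta_kv_N\,\one_{\{2^k|\Delta_kv_N|>2^{\beta(k-n)}\}} .
\]
Comparison with the $\kappa$-th power gives
\begin{equation}\label{cheb}
2^k\|z_k\|_1\le\eta_k^\kappa\,2^{-\beta(\kappa-1)(k-n)},\qquad
2^k\|\Delta_kv_N-z_k\|_s\le\eta_k^{\kappa/s}\,2^{\beta(1-\kappa/s)(k-n)} .
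\end{equation}
Write
\[
v_N=S_nv_N+\sum_{k>n}\Pi_kz_k+\sum_{k>n}\Pi_k(\Delta_kv_N-z_k).
\]
By \eqref{cheb} and \eqref{par}, the last sum has $L^s$ norm at most $C2^{-n}\sup_{k>n}\eta_k^{\kappa/s}$. The first sum converges uniformly, since $\beta(\kappa-1)>d-1$ and at each time
\[
\|\Pi_kz_k(t)\|_\infty\le C2^{kd}\|z_k(t)\|_1\le CN^\kappa2^{k(d-1)}2^{-\beta(\kappa-1)(k-n)} .
\]
Choose $k_1$ so that its tail beyond $k_1$ is at most $4^{-n}$, and set
\[
\bar v:=S_nv_N+\sum_{n<k\le k_1}\Pi_kz_k,\qquad g_n:=C\varpi_n*|\nabla v_N|,\qquad g_k:=C2^k\varpi_k*|z_k|\quad(n<k\le k_1),
\]
with $g_k:=0$ otherwise. For a suitable $C$ these satisfy \eqref{layer}. By \eqref{cheb} and $a<\beta(\kappa-1)$, we have $\sum_k\mu_k^a\|g_k\|_1\le C$.

These functions and all their spatial derivatives are bounded. We extend them by zero and mollify them in time. This makes them smooth, preserves the inequalities, and changes $\bar v$ by at most $4^{-n}$ in $L^s$ if the mollification is fine enough. This proves \eqref{A1} and \eqref{A2}.

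Finally, $\sum_{k\le n}f_k\le g_n+|\bar w|^2$ and each single $f_k$ are uniformly bounded in $L^\kappa$. For $k>n$ we have $\|f_k\|_1\le C2^{-a(k-n)}$. Interpolating and summing gives \eqref{A3}.
\end{proof}

\section{Estimates on the flow}\label{s_flow}

In this section $b$ is a smooth, deterministic, divergence-free field on $[0,T]\times\T^d$, $W$ is a Brownian motion, and
\[
Y_t(x)=x+\int_0^tb(t',Y_{t'}(x))\,dt'+W(t).
\]
Each $Y_t$ is a smooth volume-preserving diffeomorphism. As in \cite{BFGM}, we estimate moments through a closed parabolic system. The exponential weight in the next lemma takes the place of the LPS condition.

\begin{lemma}[Damped moments]\label{lem_moment}
Let $A_0,\dots,A_d$ be smooth deterministic fields of $\ell\times\ell$ matrices, and let $A:=A_0+\sum_{i=1}^d\partial_iA_i$. Let $g$ be a smooth deterministic function with $|A_0|+\sum_{i=1}^d|A_i|^2\le g$, in the operator norm. Let $\xi_t(x)$ solve $\dot\xi_t=A(t,Y_t(x))\xi_t$, where $\xi_0$ is a fixed unit vector. Then, for all even $m\ge2$ and $t\le T$,
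\[
\E\int_{\T^d}|\xi_t(x)|^m\exp\Big(-2m^2\int_0^tg(t',Y_{t'}(x))\,dt'\Big)dx\le\ell^{m/4}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the operator on $(\R^\ell)^{\otimes m}$ obtained by letting $A$ act on one factor and summing over the $m$ factors. Define $\mathcal A_i$ in the same way. Then $|\mathcal A_i|\le m|A_i|$ and $\frac d{dt}\xi^{\otimes m}=\mathcal A\xi^{\otimes m}$. The tensor $\mathbf e:=I^{\otimes m/2}$ has Euclidean norm $\ell^{m/4}$ and satisfies $\langle\mathbf e,\xi^{\otimes m}\rangle=|\xi|^m$.

Let $V$ be the smooth solution on $[0,t]\times\T^d$ of the backward system
\[
\partial_\sigma V+b\cdot\nabla V+\tfrac12\Delta V+\mathcal A^{\mathsf T}V-2m^2gV=0,\qquad V(t)=\mathbf e .
\]
By It\^o's formula,
\[
\sigma\mapsto\big\langle V(\sigma,Y_\sigma),\xi_\sigma^{\otimes m}\big\rangle\exp\Big(-2m^2\int_0^\sigma g(t',Y_{t'})\,dt'\Big)
\]
is a bounded martingale. The quantity to be estimated therefore equals $\int\langle V(0,x),\xi_0^{\otimes m}\rangle dx$, which is at most $\|V(0)\|_2$. Since $\divv b=0$,
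\[
-\frac12\frac d{d\sigma}\int|V|^2=-\frac12\int|\nabla V|^2+\int\langle V,\mathcal AV\rangle-2m^2\int g|V|^2 .
\]
Integrating by parts in the terms $\partial_i\mathcal A_i$, we find
\[
\int\langle V,\mathcal AV\rangle\le m\int|A_0||V|^2+2m\sum_{i=1}^d\int|A_i||V||\partial_iV|\le\frac12\int|\nabla V|^2+2m^2\int g|V|^2 .
\]
Hence $\|V(0)\|_2\le\|V(t)\|_2=\ell^{m/4}$.
\end{proof}

Now let $b$ be layered. For $K\ge1$ define
\begin{equation}\label{defF}
F_k(x):=\int_0^Tf_k(t,Y_t(x))\,dt,\qquad F:=\sum_kF_k,\qquad G:=\{F\le K\}.
\end{equation}
Since the flow preserves volume, for every $\omega$ we have
\begin{equation}\label{FL1}
\|F_k\|_1=\|f_k\|_{L^1((0,T)\times\T^d)} .
\end{equation}

\begin{lemma}\label{lem_flow}
For $m\in[1,\infty)$ there is $\Lambda=\Lambda(d,m,K)$ such that, for all $t\le T$, $k\ge0$ and $\e\in(0,1]$,
\begin{align}
\|\one_G\nabla Y_t\|_{L^m(\Omega\times\T^d)}+\|\one_G(\nabla Y_t)^{-1}\|_{L^m(\Omega\times\T^d)}&\le\Lambda,\label{F1}\\
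\|\one_{G\cap\{F_k\le\e^2K\}}\nabla F_k\|_{L^m(\Omega\times\T^d)}&\le\Lambda\,\e\,2^k.\label{F2}
\end{align}
For $\e=1$, the set in \eqref{F2} is $G$ itself.
\end{lemma}

\begin{proof}
We may assume that $m$ is even. For $j\le d$, the vector
\[
\xi_t:=\partial_{x_j}\Big(Y_t,\ \e^{-1}2^{-k}\int_0^tf_k(t',Y_{t'})\,dt'\Big)\in\R^{d+1}
\]
starts at $(e_j,0)$ and solves $\dot\xi=A(t,Y_t)\xi$ with
\[
A=\begin{pmatrix}\nabla b&0\\ \e^{-1}2^{-k}(\nabla f_k)^{\mathsf T}&0\end{pmatrix}.
\]
Let $A_0$ be the same matrix with $(\bar v,g_k)$ in place of $(b,f_k)$. For $1\le i\le d$, let $A_i$ have $i$-th column $(\bar w,\e^{-1}2^{-k}h_k)$ and all other columns zero. Then $A=A_0+\sum_i\partial_iA_i$, and \eqref{layer} gives
\[
|A_0|+\sum_{i=1}^d|A_i|^2\le|\nabla\bar v|+d\e^{-1}g_k+d\big(|\bar w|^2+4\e^{-2}h_k\big)\le g:=4d\,(f+\e^{-2}f_k).
\]
On $G\cap\{F_k\le\e^2K\}$, the integral of $g$ along the trajectory is at most $8dK$. Lemma \ref{lem_moment} thus yields \eqref{F2} and, with $\e=1$, the bound on $\nabla Y_t$. As $\det\nabla Y_t=1$, we have $|(\nabla Y_t)^{-1}|\le|\nabla Y_t|^{d-1}$, and the remaining bound follows by increasing $m$.
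\end{proof}

\section{Proof of Proposition \ref{prop_main}}\label{s_proof}

Fix $T\in(0,1)$ and $K,n,N\in\N$, and let $b$ be given by Lemma \ref{lem_approx}. We run the characteristics backwards from time $T$:
\[
Y_t(x)=x-\int_0^tb(T-t',Y_{t'}(x))\,dt'+B(T-t)-B(T),\qquad t\in[0,T].
\]
The driving process is a Brownian motion, and $-b(T-\cdot)$ is layered, with functions $g_k(T-\cdot)$ and $h_k(T-\cdot)$. Let $F_k,F,G$ be the corresponding objects \eqref{defF}. In this section, constants $C$ do not depend on $T,K,n,N$.

\subsection{Discs contained in the good set}
Since $a>d-1$, we can fix $m>d-1$ with $\frac a{d-1}-\frac am>1$. Set
\[
\delta_k:=\mu_k^{-a/(d-1)},\qquad\pi_k:=2^{k-n}\delta_k^{1-\frac{d-1}m}.
\]
The $\pi_k$ decay geometrically on both sides of $k=n$, so $\sum_k\pi_k\le C$. Choose $l=l(K)\in\N$ with $2^l\ge\max\{\Lambda(d,m,K),4\sqrt d\}$, and put $r:=2^{-n-l}$. Call $x\in\T^d$ \emph{regular} if $D_j(x,\sqrt d\,r)\subset G$ for all $j=1,\dots,d$.

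\begin{lemma}\label{lem_discs}
The expected measure of the set of points that are not regular is at most $C/K$.
\end{lemma}

\begin{proof}
Define
\[
H_1:=\sum_k\mu_k^aF_k,\qquad H_2:=\one_G\sum_k\pi_k\big(2^{-k}|\nabla F_k|\big)^m .
\]
By \eqref{FL1} and \eqref{A2}, $\|H_1\|_1\le C$. By \eqref{F2}, $\E\|H_2\|_1\le C\Lambda^m\le C2^{lm}$.

Suppose that $D=D_j(x,\varrho)\subset G$, with $\varrho\le\sqrt d\,r$. Apply Lemma \ref{lem_morrey} to each $F_k$ with $\delta=\delta_k$, and sum over $k$. Using H\"older's inequality for the weights $\pi_k$, we obtain
\begin{equation}\label{boot}
\begin{aligned}
\sup_DF&\le\fint_DH_1+C2^{-l}\sum_k\pi_k\Big(\fint_D\big(2^{-k}|\nabla F_k|\big)^m\Big)^{1/m}\\
&\le M_jH_1(x)+C_12^{-l}\big(M_jH_2(x)\big)^{1/m}.
\end{aligned}
\end{equation}
By \eqref{weak11}, outside a set of expected measure at most $C/K+C/K^m$, both terms in the last line are at most $K/3$ for every $j$.

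Let $x$ lie outside this set. Since $H_1$ is continuous, $F(x)\le H_1(x)\le M_jH_1(x)\le K/3$. So small discs around $x$ lie in the closed set $G$. Let $\varrho$ be the largest radius in $(0,\sqrt d\,r]$ with $D_j(x,\varrho)\subset G$. By \eqref{boot}, $F\le2K/3$ on this disc. If $\varrho<\sqrt d\,r$, continuity of $F$ would allow a larger radius. Hence $x$ is regular.
\end{proof}

\subsection{Definition of the test function}
Divide $\T^d$ into closed cubes $Q=I_1\times\dots\times I_d$ of side $r$, with centres $x_Q$. For each cube and each $j$, define
\[
\Sigma_{Q,j}:=\{z\in I_j:\ Q\cap\{x_j=z\}\subset G\}
\]
and
\[
\Theta_{Q,j}(z):=\min\Big\{1,\ \frac Kr\,|\Sigma_{Q,j}\cap(-\infty,z)|,\ \frac Kr\,|\Sigma_{Q,j}\cap(z,\infty)|\Big\}.
\]
This function is $(K/r)$-Lipschitz, vanishes outside the interior of $I_j$, and is locally constant outside the closed set $\Sigma_{Q,j}$. It equals $1$ on $\Sigma_{Q,j}$, except on a subset of length at most $2r/K$. Put
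\[
\chi_Q(x):=\prod_{j=1}^d\Theta_{Q,j}(x_j),\qquad E:=\Big\{\sum_Q\chi_Q\ne1\Big\}.
\]
Then $|\nabla\chi_Q|\le\sqrt d\,Kr^{-1}\one_{G\cap Q}$ almost everywhere. A regular point $x\in Q$ has $x_j\in\Sigma_{Q,j}$ for all $j$. Lemma \ref{lem_discs} therefore gives
\begin{equation}\label{EE}
\E|E|\le C/K+2d/K .
\end{equation}

Given $\psi$ as in the Proposition, define
\[
\phi(T-t,Y_t(x)):=\sum_Q\psi(x_Q)\chi_Q(x),\qquad\Gamma(T-t,Y_t(x)):=\one_G(x)\,|(\nabla Y_t(x))^{-1}| .
\]
The curves $t\mapsto Y_{T-t}(x)-B(t)$ are the integral curves of $\tilde b$, and $\tilde\phi$ is constant along them. So $\tilde\phi$ is Lipschitz, $|\phi|\le1$, and \eqref{P1} holds. By the chain rule and Gronwall's inequality,
\begin{equation}\label{gradphi}
|\nabla\phi|\le\sqrt d\,K2^{n+l}\,\Gamma,\qquad\Gamma\le\exp\big(K+\|\nabla\bar w\|_\infty\big).
\end{equation}
Define $m_1<\infty$ by $\frac1{m_1}=\frac1{p'}-\frac1s$. From \eqref{A1} and H\"older's inequality,
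\begin{equation}\label{err}
\|(v_N+w-b)\cdot\nabla\phi\|_{p'}\le\sqrt d\,K2^l\e_n\|\Gamma\|_{m_1}.
\end{equation}

\subsection{Choice of parameters}
The quantity
\[
Z_{K,n,N}(T,\omega):=|E|+\sqrt d\,K2^l\e_n\|\Gamma\|_{m_1}
\]
is jointly measurable and does not depend on $\psi$. By \eqref{EE}, \eqref{F1} and volume preservation, $\E Z_{K,n,N}\le C/K+C_K\e_n$, where $C_K$ is independent of $T,n,N$. Fatou's lemma shows that
\[
\liminf_{K\to\infty}\ \liminf_{n\to\infty}\ \liminf_{N\to\infty}Z_{K,n,N}(T,\omega)=0\qquad\text{for almost every }(T,\omega).
\]
Fix such a pair, and let $\psi$ and $\delta$ be given. Choose $K$ with $\liminf_n\liminf_NZ_{K,n,N}<\delta$. Then choose $n$ with $\liminf_NZ_{K,n,N}<\delta$, so large that $\psi$ oscillates by at most $\delta$ on cubes of side $2^{-n}$. For infinitely many $N$ we have $Z_{K,n,N}<\delta$. For these $N$, \eqref{P2} holds because $|\phi(T)-\psi|\le\delta$ outside $E$, and \eqref{P3} follows from \eqref{err}. Finally, \eqref{gradphi} gives \eqref{P4}, since $\bar w$ does not depend on $N$. This proves Proposition \ref{prop_main}, and with it Theorem \ref{thm_main}.\qed

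\section{Proof of Theorem \ref{thm_sharp}}\label{s_sharp}

We work with the translated density, denoted by $\varrho$, and with the continuity-defect equation
\begin{equation}\label{defect}
\partial_t\varrho+\divv(\varrho\tilde u)=-\divv R,\qquad\varrho(0)=0 .
\end{equation}
In a \emph{solution} $(\varrho,u,R)$, the field $u$ is smooth, deterministic and divergence free. The functions $\varrho$ and $R$ are progressively measurable, and almost surely $\varrho$ is smooth, $R$ is integrable and \eqref{defect} holds in distributions.

\subsection{Mikado densities and fields}
The assumptions on $p$ and $\kappa$ allow us to choose $\sigma$ with
\begin{equation}\label{sigma}
\max\{2,\ dp-d+1\}<\sigma<\frac{d-1}{\kappa-1}.
\end{equation}
Take $\gamma\in C_c^\infty(0,1)$ and $\psi=\divv\Psi$ with $\Psi\in C_c^\infty((0,1)^{d-1};\R^{d-1})$, normalised by $\int\gamma^2=\int\psi^2=1$. Fix a direction $e_j$, and let $x^\perp$ denote the other coordinates. For $\lambda\in\N$ put $\delta:=2^{-\lambda}$, $\bar B(t):=B(\lfloor\lambda t\rfloor/\lambda)$, and
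\[
\gamma_\lambda(t):=\sum_{i\in\Z}\gamma\Big(\frac{\lambda t-i}{\delta^\sigma}\Big),\qquad\psi_\lambda(x):=\sum_{i\in\Z^{d-1}}\psi\Big(\frac{\lambda x^\perp-i}\delta\Big).
\]
Define $\Psi_\lambda$ in the same way, with values in $e_j^\perp$. Our building blocks are Mikado flows \cite{DS,MSz} that are switched on for short times:
\begin{align*}
W&:=\lambda\delta^{1-\sigma}\gamma_\lambda(t)\psi_\lambda(x)e_j,&
\Theta&:=\lambda^{-1}\delta^{-d}\gamma_\lambda(t)\psi_\lambda(x+\bar B(t)),\\
\mathfrak m&:=\delta^{1-d-\sigma}\gamma_\lambda(t)^2\psi_\lambda(x+\bar B(t))^2,&
J&:=\mathfrak m e_j-\lambda^{-2}\delta^{1-d}\dot\gamma_\lambda(t)\Psi_\lambda(x+\bar B(t)).
\end{align*}
All four are smooth, because $\gamma_\lambda$ vanishes near the jumps of $\bar B$. The field $W$ is deterministic and divergence free, the others are adapted, and $\partial_t\Theta+\divv J=0$. The function $\mathfrak m\ge0$ has average one on each cube of the space-time grid of mesh $1/\lambda$.

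Fix $\alpha\in(1/\sigma,1/2)$. Scaling and the $\alpha$-H\"older continuity of $B$ give
\begin{equation}\label{blocks}
\begin{aligned}
\|\Theta\|_p&\le C\delta^{-d+\frac{d-1+\sigma}p},&\|W\|_{L^\kappa_tW^{1,\kappa}_x}&\le C\lambda^2\delta^{-\sigma+\frac{d-1+\sigma}\kappa},\\
\|J-\mathfrak me_j\|_1&\le C\lambda^{-1},&\|\Theta\tilde W-\mathfrak me_j\|_1&\le C[B]_{C^\alpha}\lambda\,\delta^{\alpha\sigma-1}.
\end{aligned}
\end{equation}
For the last bound we used that $|\nabla\psi_\lambda|\le C\lambda/\delta$, and that $|B-\bar B|\le[B]_{C^\alpha}\delta^{\alpha\sigma}$ on the support of $\gamma_\lambda$. By \eqref{sigma}, all four quantities tend to zero almost surely as $\lambda\to\infty$.

\subsection{The iteration}
\begin{lemma}\label{lem_step}
Let $(\varrho,u,R)$ solve \eqref{defect}, let $j\le d$ and $\eta>0$. There is a solution $(\varrho_1,u_1,R_1)$ with $\|u_1-u\|_{L^\kappa_tW^{1,\kappa}_x}\le\eta$ such that, with probability at least $1-\eta$,
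\begin{equation}\label{step}
\|\varrho_1-\varrho\|_p\le\eta,\qquad\|R_1-(R-R^je_j)\|_1\le\eta,\qquad\|\varrho_1\tilde u_1-\varrho\tilde u\|_1\le\|R^j\|_1+\eta .
\end{equation}
\end{lemma}

\begin{proof}
Extend $R^j$ by zero to negative times. Let $A$ be its space-time mollification with a kernel supported in positive times, so that $A$ is adapted. We have
\[
\partial_t(A\Theta)+\divv(AJ-Ae_j)=H:=\Theta\,\partial_tA+(J-e_j)\cdot\nabla A,
\]
and $\limsup_{\lambda\to\infty}\|H\|_1\le2\|\nabla A\|_\infty$. Let $\zeta_\e$ be a spatial mollifier supported in the ball of radius $\e$. Then $H=\partial_tz+\divv S$, where
\[
z(t):=\int_0^tH*\zeta_\e\,dt',\qquad S(t,x):=\int\!\!\int_0^1H(t,x-hy)\,y\,\zeta_\e(y)\,dh\,dy,\qquad\|S\|_1\le\e\|H\|_1 .
\]
For fixed $\e$, $z\to0$ uniformly as $\lambda\to\infty$. Indeed, $H-(\mathfrak m-1)\partial_jA\to0$ in $L^1$ by \eqref{blocks}. The term $(\mathfrak m-1)\partial_jA$ contributes $O(1/\lambda)$, since $\mathfrak m-1$ has mean zero on each grid cube.

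Set $\varrho_1:=\varrho+A\Theta-z$, $u_1:=u+W$ and $R_1:=R-Ae_j-S-S'$, where
\[
S':=\varrho_1\tilde u_1-\varrho\tilde u-AJ=A(\Theta\tilde W-J)+(\varrho-z)\tilde W+(A\Theta-z)\tilde u .
\]
This triple solves \eqref{defect}. As $\lambda\to\infty$, almost surely $\|S'\|_1\to0$, $\|\varrho_1-\varrho\|_p\to0$ and $\|AJ\|_1\to\|A\|_1$. We choose first the mollification defining $A$, then $\e$, then $\lambda$. Almost sure convergence implies convergence in probability, so deterministic choices give \eqref{step} with probability at least $1-\eta$.
\end{proof}

Start from $\varrho_0=t\cos(2\pi x_1)$, $u_0=0$ and $R_0=-\frac1{2\pi}\sin(2\pi x_1)e_1$. At step $n\ge1$, apply the lemma with $\eta=2^{-n}\eta_0$ and $j\equiv n\pmod d$. The $u_n$ converge in $L^\kappa_tW^{1,\kappa}_x$ to a deterministic divergence-free field $u$.

By the Borel--Cantelli lemma, \eqref{step} almost surely holds at all but finitely many steps. Each component of the defect is removed once in every $d$ steps, so $\|R_n\|_1\le C2^{-n}$ for large $n$. Hence $\varrho_n$ converges in $L^p$ to a progressively measurable $\varrho$, and $\varrho_n\tilde u_n$ converges in $L^1$. Passing to an almost everywhere convergent subsequence identifies the latter limit as $\varrho\tilde u$. Thus $\rho(t,x):=\varrho(t,x-B(t))$ is an adapted solution with zero datum.

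With probability at least $1-\eta_0$, \eqref{step} holds at every step, and then $\|\varrho-\varrho_0\|_p\le\eta_0$. It suffices to take $\eta_0<\min\{1-\mathfrak p,\|\varrho_0\|_p\}$.\qed

\section{Proof of Theorem \ref{thm_diff}}\label{s_diff}

\subsection{Uniqueness}
Here $p'<\kappa$. Define $m$ by $\frac1m=\frac1{p'}-\frac1\kappa$. Apply Lemma \ref{lem_approx} with $s=\kappa$ and $a\ge4m+4$. Since $v_N\to v$ in $L^\kappa$, we can choose $N=N(n)$ such that $\|u-b\|_\kappa=o(2^{-n})$.

Fix $T\in(0,1)$, $K\ge1$ and a smooth $\psi$ with $|\psi|\le1$. Let $X_{t,t'}$ be the flow of $dX=b\,dt+dB$ started at time $t$. Let $F_k^t$, $F^t$ and $G^t$ be the objects \eqref{defF} for this flow on $[t,T]$. We claim that, uniformly in $t$,
\begin{equation}\label{gradF}
\|\one_{G^t}\nabla F^t\|_{L^m(\Omega\times\T^d)}\le C_K2^n .
\end{equation}
For the terms $k\le n$, use \eqref{F2} with $\e=1$. For $k>n$, use it with $\e=4^{n-k}$. The remaining set $\{F_k^t>\e^2K\}$ has measure at most $C2^{(4-a)(k-n)}$, by \eqref{FL1} and \eqref{A2}. On this set we use H\"older's inequality and \eqref{F2} with exponent $2m$ and $\e=1$. Both contributions are at most $C_K2^k4^{n-k}$, and \eqref{gradF} follows by summation.

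Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi(0)=1$, $\chi=0$ on $[K,\infty)$ and $|\chi'|\le2/K$. The smooth function
\[
\Phi(t,x,y):=\E\big[\psi(X_{t,T}(x))\,\chi(y+F^t(x))\big]
\]
solves the backward Kolmogorov equation $\partial_t\Phi+b\cdot\nabla\Phi+\frac12\Delta\Phi+f\partial_y\Phi=0$. By \eqref{F1} and \eqref{gradF}, the function $\phi:=\Phi|_{y=0}$ satisfies
\[
\phi(T)=\psi,\qquad\big|\partial_t\phi+b\cdot\nabla\phi+\tfrac12\Delta\phi\big|\le2f/K,\qquad\|\nabla\phi\|_m\le C_K2^n .
\]
Test a solution with zero datum against $\phi$. For almost every $T$,
\[
\Big|\int_{\T^d}\rho(T)\psi\Big|\le\|\rho\|_p\Big(\frac2K\|f\|_{p'}+C_K2^n\|u-b\|_\kappa\Big).
\]
Let $n\to\infty$ and then $K\to\infty$, using \eqref{A3}. This proves (i).

\subsection{The building block}
From now on $d\ge3$. We write $\Ba(x,r)$ for open balls in $\R^d$, $\Ba_r:=\Ba(0,r)$ and $\Ba_r^+:=\Ba_r\cap\{x_1>0\}$. Let $M$ be large and $1\le J\le M^{d-2}$. Choose points $z_1,\dots,z_J\in\Ba_{1/4}\cap\{x_1=0\}$ at mutual distance at least $7/M$. Put
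\[
T_ix:=z_i+x/M,\qquad P:=\overline{\Ba}(2e_1,\tfrac12),\qquad D:=\Ba_3^+\setminus\Big(P\cup\bigcup_iT_i\overline\Ba_1\Big).
\]
The next lemma says that a divergence-free drift can carry the value of a solution from $P$ to its small copies $T_iP$, with a loss that does not depend on $M$.

\begin{lemma}\label{lem_block}
There is $c_0=c_0(d)\in(0,1)$ such that the following holds for all large $M$. There is a smooth antisymmetric matrix field $S$, compactly supported in $\Ba_1\cap\{x_1>3/M\}$, such that the solution of
\[
\divv((I+S)\nabla\phi)=0\ \text{ in }D,\qquad\phi=1\ \text{ on }\partial P,\qquad\phi=0\ \text{ on }\partial D\setminus\partial P
\]
satisfies $\phi\ge c_0$ on every $T_iP$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $d$. Fix $\chi\in C_c^\infty(\Ba_3^+\setminus\overline\Ba_1)$ equal to $1$ near $P$. The boundary condition means that $\phi\in\chi+H^1_0(D)$.

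\textit{Step 1: a perfect conductor.} Let $\mathcal C$ be the connected open set formed by $\Ba(e_1/2,1/8)$, the balls $T_i\Ba(5e_1,1)$, and thin neighbourhoods of the segments from $T_i(5e_1)$ to $e_1/2$. Its closure lies in $\Ba_1\cap\{x_1>3/M\}$. Let $U\in H^1_0(D)$ minimise the Dirichlet energy subject to $U=1$ on $\mathcal C$. Capacity is subadditive, and segments have capacity zero for $d\ge3$. If the neighbourhoods are thin enough, we therefore have
\[
\int_D|\nabla U|^2\le C+CJM^{2-d}+1\le C .
\]
The function $U$ is nonnegative and superharmonic in $D$. Compare it with the harmonic measure of the removed ball $\overline\Ba(e_1/2,1/8)$ in the fixed domain
\[
\big(\Ba_3\cap\{x_1>1/4\}\big)\setminus\big(P\cup\overline\Ba(e_1/2,1/8)\big).
\]
By Hopf's lemma, this gives $\int_{\partial P}|\nabla U|\ge c$. Comparing $U\circ T_i$ in the same way on $(\Ba_8\cap\{x_1>1\})\setminus\overline\Ba(5e_1,1)$ gives $U\ge c$ on $T_iP$.

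Let $\phi_\infty$ minimise the Dirichlet energy among the functions in $\chi+H^1_0(D)$ that are constant on $\mathcal C$, and call this constant $c_*$. Then $\phi_\infty-c_*U$ is the minimiser among those vanishing on $\mathcal C$, so it is nonnegative. Moreover, $\phi_\infty-c_*U-\chi\in H^1_0(D)$ vanishes on $\mathcal C$ and is thus orthogonal to $U$. Hence
\[
0=\int_D\nabla\phi_\infty\cdot\nabla U=c_*\int_D|\nabla U|^2+\int_D\nabla\chi\cdot\nabla U=c_*\int_D|\nabla U|^2-\int_{\partial P}|\nabla U| .
\]
It follows that $c_*\ge c$, and that $\phi_\infty\ge c_*U\ge3c_0$ on each $T_iP$, for some $c_0(d)>0$.

\textit{Step 2: finite conductivity.} Take a smooth $\zeta$ with $\{\zeta\ne0\}=\mathcal C$. Let $\phi_t\in\chi+H^1_0(D)$ minimise $\int(1+t^2\zeta^2)|\nabla\phi|^2$. The minimum is at most $\int|\nabla\phi_\infty|^2$. Weak limit points as $t\to\infty$ are therefore constant on $\mathcal C$, and they coincide with $\phi_\infty$ by lower semicontinuity. All these functions are harmonic near $T_iP$, so the convergence is uniform there. Fix $t$ such that $\phi_t\ge2c_0$ on each $T_iP$.

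\textit{Step 3: homogenisation.} Since $d\ge3$, there are $\psi_1,\dots,\psi_d\in C^\infty(\T^d)$ with disjoint supports, $\partial_j\psi_j=0$ and $\int|\nabla\psi_j|^2=1$. Put
\[
\mathsf A:=\sum_j(\nabla\psi_j\otimes e_j-e_j\otimes\nabla\psi_j),\qquad S_\e(x):=t\zeta(x)\mathsf A(x/\e).
\]
For $h\in\R$, the field
\[
(I+h\mathsf A)(e_i-h\nabla\psi_i)=\big(1+h^2|\nabla\psi_i|^2\big)e_i-h\sum_j\partial_i\psi_j\,e_j
\]
is divergence free and has mean $(1+h^2)e_i$. So $-h\psi_i$ solves the cell problem for $I+h\mathsf A$, and the homogenised matrix is $(1+h^2)I$.

For smooth, uniformly elliptic coefficients $\mathsf a(x,x/\e)$, periodic in the second variable, the solutions of the Dirichlet problem with a fixed $L^2$ source converge weakly in $H^1_0$ to the solution of the homogenised problem \cite[Theorem 2.3]{All}. We apply this to $\phi-\chi$, whose source is $\Delta\chi$. The solutions for $S_\e$ thus converge weakly to $\phi_t$, and by harmonicity uniformly on each $T_iP$. Take $S=S_\e$ with $\e$ small.
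\end{proof}

\subsection{A singular stationary solution}
We prove (ii). After increasing $p$, we may assume that $(2\kappa)'<p<\kappa'$. Choose $\nu\in(2\kappa,d)$ so close to $2\kappa$ that $p(\nu-2)<\nu$. Let $J:=\lfloor M^{d-\nu}\rfloor$ and $\Xi:=M^{d-2}/(c_0J)$, so that $M^{\nu-2}\le\Xi\le2M^{\nu-2}/c_0$. Since $c_0$ does not depend on $M$, we can fix $M$ so large that
\begin{equation}\label{Xi}
\Xi\ge2,\qquad\Xi^pM^{-\nu}<1,\qquad\Xi M^{1-\nu}<1 .
\end{equation}
From now on constants may depend on $M$ and $S$.

\textit{The drift.} For a word $\alpha=i_1\dots i_j$ let $T_\alpha:=T_{i_1}\circ\dots\circ T_{i_j}$ and $y_\alpha:=T_\alpha(2e_1)$. Set
\[
O_j:=\bigcup_{|\alpha|=j}T_\alpha\Ba_3,\qquad\Sigma:=\bigcap_jO_j,\qquad S^\infty:=\sum_\alpha S\circ T_\alpha^{-1},\qquad u^k:=\frac12\sum_i\partial_iS^\infty_{ik}.
\]
The balls forming $O_j$ are disjoint, $\overline{O_{j+1}}\subset O_j$, and $|O_j|\le CM^{-\nu j}$. The summands of $S^\infty$ have disjoint supports, and those with $|\alpha|=j$ are supported in $O_j\setminus O_{j+1}$. So $S^\infty$ is bounded, and on $O_j\setminus O_{j+1}$ we have $|u|\le CM^j$ and $|\nabla u|\le CM^{2j}$. As $2\kappa<\nu$, the series for $u$ converges in $W^{1,\kappa}\cap L^{2\kappa}$. By antisymmetry, $\divv u=0$.

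\textit{The density.} Let $\mathcal Q:=(0,10)\times(-5,5)^{d-1}$, $x_0:=5e_1$ and $\mathcal L:=-\divv((I+S^\infty)\nabla\,\cdot\,)$. This operator is uniformly elliptic with bounded coefficients. By \cite[Theorems 1.1 and 1.3]{GW} it has a Dirichlet Green function on $\mathcal Q$, which is $H^1$ away from its pole and satisfies
\[
\mathcal L\mathcal G(x,\cdot)=\delta_x,\qquad\mathcal L^*\mathcal G(\cdot,y)=\delta_y,\qquad0<\mathcal G(x,y)\le C|x-y|^{2-d}.
\]
Here $\mathcal L^*=-\Delta+2u\cdot\nabla$. On $T_\alpha D$ we have $S^\infty=S\circ T_\alpha^{-1}$. Lemma \ref{lem_block}, the maximum principle and induction on $|\alpha|$ give
\begin{equation}\label{Glow}
\mathcal G(x_0,\cdot)\ge c\,c_0^{|\alpha|}\quad\text{on }T_\alpha P .
\end{equation}

We now use the standard argument for bounding a Martin kernel, cf.\ \cite{CFMS}. Let $x\in\mathcal Q\setminus T_\alpha\Ba_3$. Both $\mathcal G(x,\cdot)$ and $\mathcal G(x_0,\cdot)$ are positive and harmonic in the half shell $T_\alpha(\Ba_3^+\setminus\overline\Ba_1)$, and they vanish on its flat part. By the boundary Harnack inequality for the Laplacian, their ratio on the middle hemisphere is comparable to their ratio at $y_\alpha$. The maximum principle extends the upper bound to the interior. Using \eqref{Glow} and $|x-y_\alpha|\ge M^{-|\alpha|}$, we obtain
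\begin{equation}\label{Martin}
\frac{\mathcal G(x,y)}{\mathcal G(x_0,y)}\le C\,\frac{\mathcal G(x,y_\alpha)}{\mathcal G(x_0,y_\alpha)}\le C\Big(\frac{M^{d-2}}{c_0}\Big)^{|\alpha|}\qquad\text{for }y\in T_\alpha\Ba_2^+ .
\end{equation}
Define
\[
\rho_n(x):=J^{-n}\sum_{|\alpha|=n}\frac{\mathcal G(x,y_\alpha)}{\mathcal G(x_0,y_\alpha)},\qquad\text{so that }\rho_n(x_0)=1 .
\]
Let $x\notin O_{j+1}$ and $n>j+1$. For each word $\alpha$ of length $n$, apply \eqref{Martin} to its shortest prefix $\alpha'$ with $x\notin T_{\alpha'}\Ba_3$. This prefix has length $i\le j+1$, and the proportion of words with a given $i$ is at most $J^{1-i}$. Hence
\begin{equation}\label{rhobound}
0\le\rho_n(x)\le C\sum_{i\le j+1}\Xi^i\le C\,\Xi^j .
\end{equation}

Extend $u$ by mirror reflection, and $\rho_n$ by odd reflection, across the faces of $\mathcal Q$. We obtain $20$-periodic functions, and we extend $O_j$ and $\Sigma$ accordingly. The drift vanishes near every point of $\partial\mathcal Q\setminus\Sigma$, so $u\cdot\nabla\rho_n=\frac12\Delta\rho_n$ outside $\overline{O_n}$. By \eqref{rhobound} and interior estimates, a subsequence converges smoothly on compact sets disjoint from $\Sigma$ to a solution $\bar\rho$. It is odd in $x_1$, $\bar\rho(x_0)=1$, and $|\bar\rho|\le C\Xi^j$ outside $O_{j+1}$. By \eqref{Xi}, $\bar\rho\in L^p$.

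\textit{The equation holds across $\Sigma$.} By symmetry it suffices to show that $\int\bar\rho\,(\frac12\Delta+u\cdot\nabla)\varphi=0$ for $\varphi\in C_c^\infty(\Ba_3)$. The part of $\varphi$ that is even in $x_1$ contributes zero, so we may assume that $\varphi$ is odd. Then $|\varphi|\le CM^{-j}$ on $O_j$.

Let $\eta_j$ be a sum of rescaled cutoffs, supported in $O_j$ and equal to $1$ near the balls $T_\alpha\overline\Ba_1$, $|\alpha|=j$. The function $(1-\eta_j)\varphi$ is supported away from $\Sigma$ and contributes zero. For the remainder, \eqref{Xi} gives
\[
\int|\bar\rho|\,\big|(\tfrac12\Delta+u\cdot\nabla)(\eta_j\varphi)\big|\le C\int_{O_j}|\bar\rho|\,(M^j+|u|)\le C\sum_{i\ge j}(\Xi M^{1-\nu})^i\longrightarrow0 .
\]
After rescaling to period one, $\bar\rho$ is therefore a nonzero stationary solution of \eqref{AD} with mean zero.

\textit{A second solution.} Solve \eqref{AD} with datum $\bar\rho$ and mollified drifts. Since $u\in L^{p'}$, a subsequence converges weakly-$*$ to a solution $\rho^*\in L^\infty_tL^p_x$. The energy identity, together with the inequalities of Nash and Poincar\'e, gives bounds that do not depend on the drift:
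\[
\|\rho^*(t)\|_2\le Ct^{-d/4}\|\bar\rho\|_1,\qquad\|\rho^*(t)\|_2\le e^{-ct}\|\bar\rho\|_2 .
\]
If $\rho^*=\bar\rho$ on $(0,1)$, the first bound would give $\bar\rho\in L^2$, and the second would then give $\bar\rho=0$. So $\bar\rho-\rho^*$ is a nonzero solution with zero initial datum. This proves (ii).\qed

\end{document}
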